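\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\ocp}{\mathsf{OCP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\out}{\operatorname{out}}

\title{Odd-Cycle-Packing-treewidth beyond bounded subdeterminants:\\ On integer programs with two variables per inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Integer programs with at most two variables per inequality are known to be tractable if their matrix has bounded subdeterminants, or if it is the incidence matrix of a signed graph of bounded Odd-Cycle-Packing-treewidth ($\ocp$-tw). We prove that for pseudo-polynomial time it suffices to restrict the \emph{signs} of the entries. If the sign pattern has bounded $\ocp$-tw, then a randomized algorithm solves the program in time polynomial in the input length, the range of the variables and the largest objective coefficient. The entries of the matrix are arbitrary, and the objective may be a non-convex quadratic function.

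Moreover, we give two hardness results, both for entries and variables bounded by $3$. With objective coefficients written in binary, the problem is NP-hard for bounded odd cycle packing number. On minors of the parity vortex, one of the two obstructions to bounded $\ocp$-tw, it is strongly NP-hard.
\end{abstract}

\section{Introduction}

We consider integer programs
\begin{equation}\label{P}
\min\{x^{\mathsf T}Qx+w^{\mathsf T}x : Ax\le b,\ x\in\{0,\dots,D\}^n\}\tag{P}
\end{equation}
with integer data, where $Q$ is symmetric and every row of $A$ has at most two non-zero entries. Already for $Q=0$ and $D=1$ this contains \textsc{Maximum Independent Set} (MIS), so one has to ask which programs of this form are tractable.

Recent answers are phrased in terms of odd cycles. Fiorini, Joret, Weltge, and Yuditsky \cite{FJWY} solve the linear case when the subdeterminants of $A$ are bounded. Choi, Gorsky, Kim, McFarland, and Wiederrecht \cite{CGKMW} solve it when $A$ has entries in $\{-1,0,1\}$ and bounded Odd-Cycle-Packing-treewidth. They close their paper by asking which minor-closed classes of such matrices are tractable, and what happens for larger entries.

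\paragraph{Our contribution.}
We show that bounded $\ocp$-treewidth yields a randomized pseudo-polynomial algorithm for \eqref{P} with no condition on the size of the entries of $A$. We also show that a polynomial algorithm would imply $\mathsf P=\mathsf{NP}$.

\paragraph{Why large entries are different.}
Both results above reduce to MIS. After a few variables are guessed all entries are $0$ or $\pm1$, and the linear relaxation then leaves two candidate values for each variable. With general entries this reduction is lost. One can still describe each variable by $D$ Boolean threshold variables, but two odd cycles may then pass through the same variable at different thresholds. The resulting Boolean instance can have many disjoint odd cycles even if the original program has no two.

\subsection{Sign graphs and Odd-Cycle-Packing-treewidth}

The \emph{sign graph} of \eqref{P} has the variables as its vertices. A row with non-zero entries in columns $u$ and $v$ gives an edge $uv$, which is \emph{odd} if the entries have the same sign and \emph{even} otherwise. An entry $Q_{uv}\ne0$ with $u\ne v$ gives an odd edge if it is positive and an even edge otherwise. Parallel edges of equal parity are merged. A cycle is \emph{odd} if it has an odd number of odd edges, and $\ocp$ denotes the maximum number of vertex-disjoint odd cycles. We regard an ordinary graph as having only odd edges.

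Replacing every even edge by a path of two odd edges produces an ordinary graph. By the $\ocp$-treewidth of a sign graph we mean that of this graph, as defined in \cite{CGKMW}. Roughly speaking, it is small if there is a tree-decomposition whose bags have small $\ocp$ after few deletions. Proposition~\ref{prop:dec} states all we need. By the grid theorem of \cite{CGKMW}, a minor-closed class of signed graphs has bounded $\ocp$-treewidth exactly if it omits a \emph{parity handle} and a \emph{parity vortex}. Up to switching, both consist of a cylindrical grid of even edges and $k$ odd edges on vertices $z_1,\dots,z_{2k}$ that appear in this order on one boundary cycle. The odd edges are $z_iz_{2k+1-i}$ in the handle and $z_{2i-1}z_{2i}$ in the vortex.

\subsection{Our results}

Let $\omega$ be the largest absolute value of an entry of $Q$ or $w$.

\paragraph{Algorithmic results.} Our main theorem is the following.

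\begin{theorem}\label{thm:main}
For every $k$ there is a randomized algorithm that solves \eqref{P}, with error probability at most $2^{-n}$, whenever the sign graph has $\ocp$-treewidth at most $k$. Its running time is polynomial in $D$, $\omega$, and the input length.
\end{theorem}

To our knowledge this is new even for linear objectives, constant $D$, and sign graphs without two disjoint odd cycles. The proof applies to every sum of unary functions and of submodular or supermodular binary functions on ordered domains, if the values are polynomially bounded integers and the supermodular terms are counted as odd edges.

\paragraph{Hardness results.}
The dependence on $D$ is necessary, since by Lagarias \cite{Lag} feasibility is NP-hard on stars when $D$ is written in binary. We prove that the dependence on $\omega$ is necessary too, and that it is not enough to exclude an arbitrary planar signed graph.

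\begin{theorem}\label{thm:hard}
There is a constant $k_0$ such that \eqref{P}, with $Q=0$, $D=3$, and entries of $A$ in $\{-3,\dots,3\}$, is NP-hard in each of the following cases:
\begin{enumerate}
\item[(i)] the sign graph has $\ocp$ at most $k_0$;
\item[(ii)] the sign graph is a minor of a parity vortex and $\omega$ is polynomially bounded.
\end{enumerate}
\end{theorem}

So a minor-closed class is pseudo-polynomially solvable if it omits a parity handle and a parity vortex, and it is strongly NP-hard if it contains all parity vortices. This falls short of a dichotomy, and the first open case is the following.

\begin{question}
Is \eqref{P} solvable in pseudo-polynomial time on minors of parity handles?
\end{question}

\subsection{Related work}

\paragraph{Two variables per inequality.}
Sign graphs without odd cycles are handled by one minimum cut; see Hochbaum and Naor \cite{HN} for linear objectives and Ishikawa \cite{Ish} and Schlesinger and Flach \cite{SF} for binary cost functions. The threshold encoding for arbitrary signs is due to Hochbaum, Megiddo, Naor, and Tamir \cite{HMNT}. Closest to Theorem~\ref{thm:main} is work of McFarland \cite{McF}, who extends \cite{CGKMW} to bounded variables provided that the columns with an entry outside $\{-1,0,1\}$ contain no highly linked set. We remove this proviso, at the price of randomization and of the dependence on $\omega$. Kober \cite{Kob} extends \cite{FJWY} by a constant number of arbitrary rows and columns, and Fiorini, Kober, and McFarland \cite{FKM} study MIS in embedded graphs with few odd faces.

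\paragraph{Existing tools.}
We use the structure theorem of \cite{FJWY} and the decompositions of \cite{CGKMW}, but not the MIS algorithm of \cite{FJWY}. Our relaxation is the roof dual of Hammer, Hansen, and Simeone \cite{HHS}. Measuring progress by the gap to such a relaxation is familiar from parameterized algorithms \cite{CPPW}. Our rounding uses the cycle relaxation of Klein, Plotkin, Rao, and Tardos \cite{KPRT} and the random layering of Klein, Plotkin, and Rao \cite{KPR}. The idea of colouring the neighbourhood of a shortest odd cycle comes from work on induced odd cycle packings \cite{Bon,DP}.

\subsection{An overview of the proof}

Dynamic programming reduces the problem to a graph of bounded $\ocp$ that is nearly embedded in a surface. Let $\lambda$ be the gap between the optimum and the roof dual. We describe a random guess which, with constant probability, agrees with an optimal solution $y$ and decreases $\lambda$ by a constant factor. Logarithmically many correct guesses close the gap, and they all occur with inverse polynomial probability.

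\paragraph{Sampling odd walks.}
The gap is witnessed, up to a constant factor, by a fractional packing of closed walks of implications between threshold statements. Along a random such walk the truth value changes only a constant number of times on average, so long pieces of it can be guessed. Two random walks share a variable with constant probability. If their statements about it have the same truth value, then guessing one piece decides a statement on many other walks, and the gap drops.

\paragraph{Crossings at different thresholds.}
In the remaining case the walks typically cross with one threshold below $y$ and the other above, so that neither says anything about the other. We can then compute a reference solution $y'$ that agrees with $y$ at most crossings. This is not yet enough, since to fix many statements at once we need all of them to be correct.

\paragraph{Sealed boxes.}
The sampled pieces form a grid on the surface. A minimum cut argument shows that every error of $y'$ on a certain large set of statements extends to a long path of errors along a row or a column. Along the columns such a path has $y<y'$, and along the rows it has $y>y'$. Two such paths cannot cross. Hence one of boundedly many candidate sets is free of errors, and we guess which.

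\section{Preliminaries}

Throughout, $k$ is fixed, and constants may depend on $k$.

\paragraph{Threshold formulas.}
Let $x_v\in\{0,\dots,D\}$ be variables. The \emph{literals} are $[x_v\ge t]$ and $[x_v<t]$ for $1\le t\le D$, and $\bar a$ is the negation of $a$. A \emph{threshold formula} is a collection of clauses with positive integer weights. A clause is one literal or the disjunction of two literals on different variables. The task is to minimize the weight of the violated clauses. The \emph{size} of the formula is the number of literals plus the total weight. In its sign graph, a clause with two literals gives an odd edge if they point in the same direction and an even edge otherwise.

Up to a constant, every function $g\colon\{0,\dots,D\}\to\mathbb Z$ is the cost of unit clauses of total weight $\sum_t|g(t)-g(t-1)|$. Fixing a variable deletes it from the sign graph.

\paragraph{Near-embeddings.}
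A graph $G$ is \emph{$h$-resilient} if for every set $X$ of at most $h$ vertices some component of $G-X$ has the same $\ocp$ as $G$. We use the structure theorem of \cite{FJWY} in the following form; see also \cite[Section 8]{CGKMW}.

\begin{proposition}[\cite{FJWY}]\label{prop:structure}
For every $k\ge1$ there is $h$ such that, given an $h$-resilient graph with $\ocp$ equal to $k$, one can in polynomial time delete at most $h$ vertices and write the remaining graph $G$ as the edge-disjoint union of a graph $G_0$ and of \emph{vortices}, as follows.
\begin{itemize}
\item $G_0$ is embedded in a non-orientable surface of Euler genus at most $h$. Each vortex is assigned a closed disk. The interiors of these disks avoid $G_0$ and each other. A vortex shares with the rest of $G$ only its \emph{boundary vertices}, the vertices of $G_0$ on its disk.
\item Every vortex has at most three boundary vertices, except for at most $h$ disjoint \emph{large} vortices. A large vortex has a path-decomposition of adhesion at most $h$ whose bags correspond, in order, to its boundary vertices and contain them.
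\item If every vortex is drawn inside its disk, with crossings allowed, then a cycle of $G$ is odd if and only if it is one-sided.
\end{itemize}
\end{proposition}

\paragraph{The double cover.}
Let $\hat G$ have vertices $v^+,v^-$ for $v\in V(G)$ and edges $u^+v^-,u^-v^+$ for $uv\in E(G)$. The \emph{mirror} map exchanges $v^+$ and $v^-$. A connected set containing both $v^+$ and $v^-$ projects to a subgraph of $G$ with an odd cycle.

\begin{lemma}\label{lem:drawing}
Let $G$ be as in Proposition~\ref{prop:structure}. After increasing $h$, we obtain a graph $\Theta$ embedded in a surface $\Sigma$ of Euler genus at most $h$, and at most $h$ closed disks in $\Sigma$, called \emph{holes}, whose interiors avoid $\Theta$. We also obtain a set $f(v)\subseteq V(\Theta)\subseteq V(\hat G)$ for every $v\in V(\hat G)$. Call $v$ \emph{visible} if $f(v)\neq\emptyset$ and \emph{hidden} otherwise, and call $f(S)=\bigcup_{v\in S}f(v)$ the \emph{image} of $S$. All of this is symmetric under the mirror map, and:
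\begin{enumerate}
\item[(F1)] The image of a connected set is empty or connected in $\Theta$.
\item[(F2)] If $p\in V(\Theta)$ lies in no hole, then $f(p)=\{p\}$, and $p\notin f(v)$ for $v\ne p$.
\item[(F3)] Every component of the hidden vertices has at most $h$ neighbours and does not contain both $v^+$ and $v^-$.
\item[(F4)] Take $M$ connected sets, each with a visible vertex, no two of which share a visible vertex. Then at most $hM$ pairs of them intersect or have intersecting images.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the orientation double cover of the surface. As the odd cycles are the one-sided ones, the drawing of $G$ lifts to a drawing of $\hat G$, and every vortex lifts to two copies. Let $\Theta$ be the lift of $G_0$ together with edges joining consecutive boundary vertices around each disk. The holes are the disks of the large vortices. Put $v$ in $f(v)$ if $v\in V(\Theta)$. If $v$ is a boundary vertex of a large vortex or lies in two of its bags, also put in $f(v)$ all boundary vertices whose bags contain $v$.

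This gives (F2). A hidden component and its neighbours lie in one bag or in one small vortex, which gives (F1) and (F3). For (F4), add to $\Theta$ a clique on the visible vertices of each bag. This graph is embedded up to boundedly many vortices of bounded width. It therefore excludes a fixed clique minor \cite{JW}, and its minors have bounded average degree. The visible parts of our sets are disjoint and connected in it, and every pair counted in (F4) is joined by an edge.
\end{proof}

\paragraph{A non-embeddable pattern.}
Let $K$ be the disjoint union of $h+1$ copies of $K_{3,3}$. Two edges are \emph{independent} if they have no common end.

\begin{lemma}\label{lem:K}
Under every piecewise linear map $K\to\Sigma$, two independent edges meet.
\end{lemma}

\begin{proof}
Otherwise the $h+1$ copies have disjoint regular neighbourhoods. Genus is superadditive, so one of these is planar. This contradicts the Hanani--Tutte theorem \cite{Tut}.
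\end{proof}

For a function $g\ge0$ and independent samples $\xi_1,\xi_2,\xi_3$ and $\zeta_1,\zeta_2,\zeta_3$ of its two arguments, two applications of Jensen's inequality give
\begin{equation}\label{eq:jensen}
\E\prod_{i,j}g(\xi_i,\zeta_j)\ge(\E g)^9 .
\end{equation}

\section{Computational hardness}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from MIS in a graph $F$ with vertices $1,\dots,n$ and $m$ edges. Put $q=n+m$. Variables are Boolean unless stated otherwise. We first allow a quadratic objective.

\emph{Bundles and wires.} For $i=1,\dots,n$, from left to right, draw a \emph{bundle} of $4q+2$ vertical \emph{strands}. A strand is a chain of variables that are forced to be equal. The strands of bundle $i$ will carry the values $\tilde x_i,x_i,\dots,\tilde x_i,x_i$ from left to right. The bundle is \emph{valid} if $\tilde x_i=1-x_i$. Just below each of the heights $1,\dots,q$, the two leftmost and the two rightmost remaining strands of every bundle end. Let $b_i$ be the top variable of the strand with value $x_i$ that survives all heights.

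There is one horizontal \emph{wire} at each height. The wire at height $j\le n$ starts at the leftmost strand of bundle $j$ that has just ended, so it starts with value $\tilde x_j$. It runs left across bundles $j-1,\dots,1$ and ends in a variable $a_j$. The other wires correspond to the edges $ij$ of $F$, where $i<j$. Such a wire starts at the rightmost strand of bundle $i$ that has just ended and runs right across bundles $i+1,\dots,j-1$. Its last variable must be at most the value $\tilde x_j$ of the leftmost strand of bundle $j$ that has just ended.

\emph{Crossings.} Where a wire crosses a strand, let $c,c'$ be the variables of the strand below and above, and let $u,v$ be those of the wire on the left and right. Let $d_u,d_v$ be the variables just below this height on the neighbouring strands to the left and right. Add a variable $g\in\{0,\dots,3\}$ with $2c\le g\le2c+1$ and $2c'\le g\le2c'+1$. This forces $c=c'$. Give the wire the cost terms $\phi(u,d_u)$ and $\phi(v,d_v)$, where
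\[
\phi(u,d)=g^2+4c^2+u^2+4u-4gc-2gu-4du=(g-2c-u)^2+4u(1-c-d).
\]
We always have $\phi\ge-4$. In a valid bundle both terms are squares, and $g$ can make both vanish exactly if $u=v$.

So far all edges are even and the sign graph is plane. Its outer face contains $a_1,\dots,a_n,b_1,\dots,b_n$ in this order, followed by the bottom variables of all strands. The objective is $-\sum_ix_i$ plus a weighted sum of the cost terms.

\emph{Case (ii).} Join consecutive bottom variables $c,c'$ of a bundle by new variables and constraints $c=d$, $d+d'=1$, $d'=c'$. Then all bundles are valid. Give every term weight $n+1$. In an optimal solution all terms vanish, so the optimum is minus the independence number of $F$. The odd edges are disjoint and lie one after another on the outer face. A plane graph with roots on its outer face is a rooted minor of a large cylindrical grid, with the roots in the same order on a boundary cycle. So the sign graph is a minor of a parity vortex.

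\emph{Case (i).} Instead, introduce variables $x_i$ and $\tilde x_i$, tie them by equalities to the bottom variables of their strands, and require $a_i+b_i=1$. Let $T\ge1$ bound the number of terms. The terms of the wire at height $j\le n$ get weight $(n+1)(10T)^{n+1-j}$, and all others get weight $n+1$.

Suppose that $j$ is the first invalid bundle of a feasible solution. The wires up to height $j$ cross only valid bundles, so their terms are squares. Since $a_j=1-x_j\ne\tilde x_j$, a term at height $j$ is positive. It outweighs all later terms and $\sum_i x_i$, so the objective is positive. Hence all bundles of an optimal solution are valid, and we conclude as before.

It remains to bound $\ocp$. After identifying each $x_i$ with $\tilde x_i$, the sign graph embeds in the projective plane with exactly the odd edges $a_ib_i$ passing through the crosscap. Any two one-sided closed curves in the projective plane meet. So for any two disjoint odd cycles there is an $i$ with $x_i$ on one and $\tilde x_i$ on the other. Thus $t$ disjoint odd cycles give a $K_t$-minor once all edges $x_i\tilde x_i$ are added. The latter graph is projective-planar up to one vortex with bags $\{x_i,\tilde x_i,c\}$, so $t$ is bounded by an absolute constant \cite{JW}.

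\emph{A linear objective.} Every product $gc$ of distinct variables above has a negative coefficient and a Boolean factor $c$. Replace it by a new variable $z$ with $z\le g$ and $z\le3c$. Squares of Boolean variables are linear. Finally $g^2=\tau_1+3\tau_2+5\tau_3$ for Boolean variables with $t\tau_t\le g\le t-1+3\tau_t$. These changes add only pendant vertices and paths of even edges parallel to even edges, so the arguments about the sign graph still apply.
\end{proof}

\section{Dynamic programming on $\ocp$-tree-decompositions}

Sections~\ref{sec:toolbox} to~\ref{sec:gap} prove the following special case.

\begin{theorem}\label{thm:drawn}
Let $G$ be a graph with $\ocp(G)\le k$, given with the data of Lemma~\ref{lem:drawing}. Threshold formulas whose sign graph is a subgraph of $G$ can be solved in randomized time polynomial in their size and in $|V(G)|$.
\end{theorem}

The algorithm always returns an assignment, so its error probability can be made exponentially small by repetition. We first show that this case suffices.

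\begin{proposition}[{\cite[Theorem 4.2]{CGKMW}}]\label{prop:dec}
For every $k$ there is $k'$ with the following property. Given a graph $G$ of $\ocp$-treewidth at most $k$, one finds in polynomial time a tree-decomposition with bags $B_t$ and sets $A_t\subseteq B_t$ such that $|A_t|\le k'$, $\ocp(G[B_t\setminus A_t])\le k'$, and every bag adjacent to $B_t$ contains at most one vertex of $B_t\setminus A_t$.
\end{proposition}

\begin{theorem}\label{thm:formula}
Threshold formulas whose sign graph has $\ocp$-treewidth at most $k$ can be solved in randomized time polynomial in their size.
\end{theorem}

\begin{proof}
For each even edge $uv$, introduce a variable forced to equal $D-x_v$ by clauses heavier than the whole formula, and rewrite the clauses of the edge in terms of it. This replaces the edge by two odd edges. So we may assume that the sign graph is an ordinary graph.

Consider first graphs of bounded $\ocp$, by induction on $\ocp$. Bipartite graphs are solved by a minimum cut \cite{SF}. Resilience can be tested in polynomial time using \cite{KR}. If the graph is not $h$-resilient, we try all values on a set $X$ witnessing this and solve the components of the rest by induction. If it is $h$-resilient, we try all values on the vertices deleted in Proposition~\ref{prop:structure} and apply Theorem~\ref{thm:drawn}.

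In general, root the decomposition of Proposition~\ref{prop:dec} and assign every clause to one bag containing its variables. For each node $t$ and each assignment to the at most $k'+1$ variables shared with its parent, we compute the least cost of the clauses in its subtree. To do so, try all values on $A_t$. The table of each child then becomes a function of at most one variable, with values bounded by the size of the original formula. What remains is a formula of polynomial size on a subgraph of $G[B_t\setminus A_t]$.
\end{proof}

\section{A toolbox for implication networks}\label{sec:toolbox}

From now on the setting is that of Theorem~\ref{thm:drawn}.

\subsection{The gap}

The literal $[x_v\ge t]$ lies \emph{over} $v^+$, and its negation lies over $v^-$. For a set $S$ of literals, $V(S)$ is the set of vertices under it, and $f(S)=f(V(S))$. Two sets \emph{collide} if they have literals over a common vertex. In that case one of these two literals implies the other. A set $S$ is \emph{symmetric} if $S=\bar S$ and \emph{consistent} if $S\cap\bar S=\emptyset$.

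Form a digraph on the literals and the constants $\mathbf 1$ and $\mathbf 0=\bar{\mathbf 1}$, reading a unit clause $a$ as $a\vee\mathbf 0$. A clause $a\vee b$ of weight $w$ gives arcs $\bar a\to b$ and $\bar b\to a$ of capacity $2w$. Every literal also has an \emph{order arc} of infinite capacity to each literal over the same vertex that it implies. The mirror of the arc $a\to b$ is $\bar b\to\bar a$. An assignment \emph{cuts} the arcs from true to false, and their total capacity is four times its cost.

Take a maximum $\mathbf 1$-$\mathbf 0$-flow, average it with its mirror, and pass to the residual network. Making all literals reachable from $\mathbf 1$ true cuts no new arc. So we fix these literals and delete them together with their negations. We are left with a mirror-symmetric network on a set $\cL$ of literals, with positive capacities $c_e$. The ends of every arc lie over equal or adjacent vertices of $\hat G$.

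Let $\kappa(y)$ be the capacity cut by an assignment $y$ of $\cL$. The \emph{gap} is $\lambda=\min_y\kappa(y)$. It equals four times the optimum minus the flow value, so it is an integer of polynomial size. If $\lambda=0$, then an optimal assignment is found by 2-SAT. Assume that $\lambda>0$. Write $\out(Y)$ for the capacity of the arcs leaving $Y$, and put
\[
\rho(S)=\min\{\out(Y): S\subseteq Y\subseteq\cL,\ Y\text{ consistent}\}.
\]
Suppose that $S$ is true in an optimal assignment. We \emph{impose} $S$ by adding infinite arcs $\mathbf 1\to a$ and $\bar a\to\mathbf 0$, for $a\in S$, to the original digraph. The optimum does not change. The maximum flow grows by $\rho(S)$, since by symmetry the minimal source side of a minimum $S$-$\bar S$-cut is consistent. So the new gap is $\lambda-\rho(S)$.

\subsection{Rounding}

A \emph{fractional solution} consists of mirror-symmetric lengths $\ell_e\ge0$ that vanish on order arcs, and of values $z(a)\in[0,1]$, such that
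\[
z(\bar a)=1-z(a),\qquad z(a)-z(b)\le2d(a,b),\qquad z(a)\le d(a,\bar a).
\]
Here $d$ is the directed distance, and $d(a,b)=d(\bar b,\bar a)$. The \emph{cost} is $\sum_ec_e\ell_e$. An assignment $y$ gives a fractional solution of cost $\kappa(y)$, with $z=y$ and length $1$ on the arcs it cuts.

\begin{lemma}\label{lem:round}
There is a constant $C$ such that from a fractional solution one can compute, in polynomial time, a distribution on assignments $y'$ with $\E\kappa(y')\le C\sum_ec_e\ell_e$ and $\Pr[y'(a)=1]\le4z(a)$ for all $a$.
\end{lemma}

\begin{proof}
Choose $\tau\in(\frac14,\frac12)$ uniformly. Make $a$ false if $z(a)<\tau$ and true if $z(a)>1-\tau$. This ensures the second claim. An arc $e$ goes downwards in the order true, undecided, false with probability at most $16\ell_e$.

Now work in the network induced by the undecided literals, with distances measured there, so that $d(a,\bar a)\ge\frac14$. We delete a mirror-symmetric set of arcs, containing each $e$ with probability $O(\ell_e)$, such that no strong component is symmetric. By the criterion for 2-SAT, the undecided literals can then be assigned without cutting any other arc.

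Put $\sigma=\frac1{16}$. To \emph{chop} at a set $J$, divide the values of $d(J,\cdot)$ into layers of width $\sigma$ with a uniformly random offset, with $\infty$ as a last layer. Delete all arcs that lead to a higher layer, and their mirrors. An arc $e$ is deleted with probability at most $2\ell_e/\sigma$, and afterwards every strong component lies in one layer. If a symmetric one contains a literal $a$ with $d(J,a)\le r$, then
\begin{equation}\label{eq:chop}
d(J,\bar J)\le d(J,a)+d(J,\bar a)\le2r+\sigma .
\end{equation}

Let the \emph{conflict graph} join $a$ and $b$ if $d(a,\bar b)\le\sigma$. It has no loops. If it is bipartite, chop at both colour classes. By \eqref{eq:chop} with $r=0$ we are done.

Otherwise let $O$ be a shortest odd cycle of the conflict graph. For each edge $ab$ of $O$ take a path of length at most $\sigma$ from $a$ to $\bar b$, and its mirror. As $O$ is odd, the union $Z$ of these paths is connected and symmetric, so its variables span an odd cycle of $G$. If a symmetric set collides with $Z$, then, after mirroring if necessary, one of its literals $a$ is implied by a literal of $Z$. Hence $d(O,a)\le\sigma$.

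If $O$ is a triangle, chop at each of its three literals. Since $3\sigma<\frac14$, inequality \eqref{eq:chop} shows that no symmetric strong component contains such an $a$.

If $O$ is longer, colour it with seven colours so that literals at distance at most three on $O$ get different colours. Give every other neighbour of $O$ a primed copy of the colour of one of its neighbours on $O$. This colouring is proper, because a shortest odd cycle is isometric and there is no triangle. Chop at all fourteen colour classes. By \eqref{eq:chop} with $r=0$, no symmetric strong component contains a coloured literal. But $d(O,a)\le\sigma$ says that $\bar a$ is a neighbour of $O$ and thus coloured.

In both cases all symmetric strong components now avoid the variables of $Z$. Remove these variables and repeat. As $\ocp(G)\le k$, there are at most $k+1$ rounds. We use a bounded number of random reals, each with polynomially many different outcomes, so the distribution can be listed.
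\end{proof}

\begin{lemma}\label{lem:walk}
In polynomial time one can compute a number $\nu$ with $\nu\le\lambda\le2C\nu$ and a distribution on mirror-symmetric closed directed walks $W$, such that $W$ traverses each arc $e$ at most $c_e/\nu$ times in expectation.
\end{lemma}

\begin{proof}
Minimize $\sum_ec_e\ell_e$ subject to every closed walk through a pair $a,\bar a$ having length at least $1$, and let $2\nu$ be the value. Clearly $2\nu\le\lambda$. Take a mirror-symmetric optimal $\ell$, and put $g(a)=\min\{1,d(a,\bar a)\}$ and $z(a)=\frac12(1+g(a)-g(\bar a))$. We have $g(a)+g(\bar a)\ge1$ and $g(a)\le g(b)+2d(a,b)$, so $(\ell,z)$ is a fractional solution. Lemma~\ref{lem:round} gives $\lambda\le2C\nu$.

Separation for this linear program is a shortest path problem. So we can compute an optimal dual solution, which is a fractional packing of such walks with total weight $2\nu$. Concatenate each walk with its mirror, halve its weight, and normalize.
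\end{proof}

A \emph{change} of an assignment $y$ on a walk is a step between literals with different values. On a closed walk, half of the changes are cut arcs. Also, if a symmetric closed walk meets a consistent set $Y$, then it leaves $Y$. Hence
\begin{equation}\label{eq:walk}
\E[\text{changes of $y$ on $W$}]\le2\kappa(y)/\nu,\qquad \out(Y)\ge\nu\Pr[W\text{ meets }Y].
\end{equation}

\subsection{Marks, a reference assignment, and pieces}\label{sec:pieces}

By (F3), every walk $W$ has a visible vertex. For a large constant $M$, two of any $M$ such walks share a visible vertex. Otherwise (F4) would yield $k+1$ of them with disjoint sets of variables, and thus $k+1$ disjoint odd cycles.

Call an ordered pair $(W,W')$ \emph{marked} if some literal $m$ of $W$ implies a literal $m'$ of $W'$ over the same visible vertex, possibly with $m=m'$. For each marked pair fix such \emph{marks} $m,m'$ and their positions on the walks. Two independent walks are marked with probability at least a constant $p>0$. For an assignment or a fractional solution $z$, put
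\[
\theta(z)=\E\big[1_{\text{marked}}\cdot(z(m)+1-z(m'))\big].
\]

Fix an optimal assignment $y$, which the algorithm does not know. Minimize $\theta$ over the fractional solutions of cost at most $2C\nu$. This is a linear program, and $y$ is feasible for it. Apply Lemma~\ref{lem:round}, and among the outcomes with $\kappa\le6C^2\nu$ let $y'$ minimize $\theta$. By Markov's inequality,
\begin{equation}\label{eq:ref}
\kappa(y')\le6C^2\nu,\qquad\theta(y')\le12\,\theta(y).
\end{equation}
From now on \emph{true} and \emph{false} refer to $y$. A literal is \emph{high} if $y'$ satisfies it and \emph{low} otherwise. A set of literals has one of these properties if all its members do. It is \emph{up} if it is true and high, and \emph{down} if it is false and low.

The \emph{mass} of a position on $W$ is the probability over $W'$ that it carries a mark of $(W,W')$, plus the same for $(W',W)$. The total mass on $W$ is at most $2$. For a large constant $q$, divide $W$ greedily into at most $4q+1$ subwalks, called \emph{pieces}, each of which is a single position or has mass at most $1/q$. By \eqref{eq:walk} and \eqref{eq:ref} we can choose $q$ so that
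\begin{equation}\label{eq:clean}
\Pr[(W,W')\text{ is marked, and $y$ or $y'$ changes on the piece of $m$ or of $m'$}]\le p/100 .
\end{equation}
A \emph{random piece} is obtained by sampling $W$, choosing one of its pieces uniformly, and mirroring it with probability $\frac12$. The bound on traversals in Lemma~\ref{lem:walk} and both inequalities in \eqref{eq:walk} also hold for a random piece.

\subsection{Negligible events}

An \emph{experiment} is a polynomial-time algorithm that lists a finite probability distribution. It may use everything constructed so far except $y$. Events in an experiment may depend on $y$.

\begin{definition}
A \emph{guess} is an experiment whose outcomes are sets $S\subseteq\cL$. It is \emph{$\delta$-good} if, with probability at least $\delta$, the set $S$ is true and $\rho(S)\ge\delta\nu$. An event is \emph{negligible} if for every $\varepsilon>0$ there are $\delta>0$ and a guess that is $\delta$-good for every instance and every optimal $y$ for which the event has probability at least $\varepsilon$.
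\end{definition}

Thus a negligible event either is rare or lets us make progress. Guesses can be mixed, so a bounded union of negligible events is negligible. To prove that an event is negligible, we assume that it has probability at least $\varepsilon$. We may also assume that any bounded number of events already known to be negligible have probability below a constant of our choice, depending on $\varepsilon$. Within such proofs, $\Omega(1)$ denotes a positive constant that may depend on $\varepsilon$. A choice among boundedly many options may depend on $y$, since making it at random costs only a constant factor.

\begin{lemma}\label{lem:collide}
Let $L$ be a constant. Let an experiment produce a possibly empty set $X$ of literals with $V(X)$ connected, such that $\out(Y)\ge\nu\Pr[X\text{ meets }Y]/L$ for every consistent $Y$. For independent copies $X,X'$, the following event is negligible: both are true, and they collide or their images meet.
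\end{lemma}

\begin{proof}
Suppose first that both are true and collide with probability at least $\varepsilon$. By symmetry, with probability at least $\varepsilon/2$ the set $X$ is true and one of its literals implies a literal of $X'$. So with probability at least $\varepsilon/4$ over $X$, this holds with probability at least $\varepsilon/4$ over $X'$. Every $Y\supseteq X$ with finite $\out(Y)$ is closed under order arcs. Hence $\rho(X)\ge\varepsilon\nu/(4L)$ for these $X$, and $X$ is a good guess.

Now suppose that both are true and their images meet with probability at least $\varepsilon$. Take $M$ independent copies, where $hM\le\frac\varepsilon2\binom M2$. With probability at least $\varepsilon/2$, more than $hM$ pairs have this property. By (F4), two true copies then collide, and we are in the first case.
\end{proof}

The lemma applies to random pieces by \eqref{eq:walk}. By mirroring, it also applies to two random pieces that are both false.

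\section{Sealed boxes}

We first show that there is little true flow from one random piece to another.

\begin{lemma}\label{lem:escape}
Let $L$ be a constant. Let an experiment produce either nothing or a triple $(\alpha,\pi,\sigma)$. Here $\alpha$ and $\sigma$ are pieces, $f(\sigma)\neq\emptyset$, and $\pi$ is a directed path to $\sigma$ from a position of $\alpha$ over a visible vertex. Suppose that
\begin{itemize}
\item every pair $(\alpha,\sigma)$ is at most $L$ times as likely as for two independent random pieces, and
\item $\pi$ uses each arc $e$ with probability at most $c_e/\nu$.
\end{itemize}
Then the event that a triple is produced and $\pi$ and $\sigma$ are true is negligible.
\end{lemma}

\begin{proof}
Suppose that the event has probability at least $\varepsilon$. Extend the experiment by a \emph{base} $b$, which is the starting position of the path in an independent run conditioned on the same $\alpha$. Let $X$ consist of $\pi$, $\sigma$, and the part of $\alpha$ between $b$ and the start of $\pi$.

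We claim that $X$ is true with probability $\Omega(1)$. By \eqref{eq:walk}, we lose probability at most $\varepsilon/2$ by assuming that $\alpha$ has at most a constant number $t$ of maximal true subwalks. Given $\alpha$, let $p_i$ be the probability that $\pi$ and $\sigma$ are true and $\pi$ starts in the $i$th of them. The base lies there with probability at least $p_i$. So $X$ is true with probability at least $\sum_ip_i^2\ge(\sum_ip_i)^2/t$, and the claim follows by averaging.

If a consistent set $Y$ meets $X$, then it meets $\alpha$ or $\sigma$, or else $\pi$ leaves $Y$. So $X$ satisfies the hypothesis of Lemma~\ref{lem:collide}, with constant $2L+1$. It remains to show that with probability $\Omega(1)$ two independent copies of $X$ are true and have intersecting images.

Let $P$ be the law of $\xi=(\alpha,b)$ when $\alpha$ is a random piece and $b$ is chosen as above. (For pieces that the experiment never produces, choose $b$ arbitrarily.) Let $P'$ be the law of a random piece. Put
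\[
g(\xi,\sigma)=\frac{\Pr[\text{the experiment yields }\xi\text{ and }\sigma\text{, and }X\text{ is true}]}{P(\xi)P'(\sigma)} .
\]
Then $g\le L$ and $\E g=\Omega(1)$. Assign independent samples from $P$ and $P'$ to the two sides of the bipartite graph $K$, and weight the outcome by the product of $g$ over all edges. For each edge, independently, sample a true set $X$ conditioned on the data at its two ends. By \eqref{eq:jensen} the total weight is $\Omega(1)$.

Place each vertex of $K$ in the image of its base or of its piece $\sigma$. By (F1), each edge can be drawn in the image of its set $X$. By Lemma~\ref{lem:K}, the sets of two independent edges have intersecting images. So for one fixed pair of independent edges this happens with weight $\Omega(1)$. The weighted law of these two sets is at most $L^{|E(K)|-2}$ times the law of two independent copies of $X$, restricted to both being true. This completes the proof.
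\end{proof}

Let $N$ be the set of vertices of $\hat G$ under a literal that is high and false. The mirror $\bar N$ consists of the vertices under a literal that is low and true. Literals over one vertex are comparable, and both $y$ and $y'$ respect implication. Hence
\begin{equation}\label{eq:N}
N\cap\bar N=\emptyset .
\end{equation}

Suppose that some pieces have been designated as \emph{walls}. A \emph{box} is a closed disk $B\subseteq\Sigma$ that avoids all holes and is bounded by four paths of $\Theta$: a \emph{top}, a \emph{bottom}, and two \emph{sides} contained in images of walls. It comes with a \emph{middle}, a path of $\Theta$ in $B$ that joins the sides and avoids the top and the bottom. A piece \emph{passes} $B$ if it is high, collides with no wall, and has a literal over the middle. The box is \emph{sealed} if no path of $\Theta$ in $B$ leads from the middle to the top or bottom using only vertices of $N$ that lie under no wall.

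\begin{lemma}\label{lem:box}
There is a constant $C_1$ such that the following holds for all constants $a>0$ and $r\ge C_1/a$. Let an experiment sample a bounded number of independent random pieces, choose walls among them, and choose $r$ boxes such that no point of $\Sigma$ lies in more than four. Then the following event is negligible: all walls are true, and every box is sealed and is passed by a further random piece with probability at least $a$.
\end{lemma}

\begin{proof}
Assume that the event occurs. For a box $B$, let $V_B$ consist of the vertices of $\Theta$ in $B$ and of the hidden components adjacent to them. By (F3), every vertex lies in at most $4h$ of these sets. Consider a connected set in $\hat G$ that meets the middle of $B$ and has no vertex under a wall. By (F1) and (F2):
\begin{enumerate}
\item[$(*)$] If the set avoids the top and the bottom, then it lies in $V_B$. If it lies in $N$, then it does avoid the top and the bottom.
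\end{enumerate}

\emph{Choosing a box.} Let $\mathcal N_B$ consist of the arcs whose tail lies over $V_B$. The \emph{load} of $B$ is the capacity of the arcs of $\mathcal N_B$ cut by $y$ or $y'$, plus $\nu$ times the probability that a random piece starts over $V_B$ or has a change of $y$ on an arc of $\mathcal N_B$. By \eqref{eq:walk} and \eqref{eq:ref}, the loads sum to at most $4h(3\lambda+\kappa(y')+\nu)\le C_1\nu/8$ for a suitable $C_1$. Choose a box $B$ of load at most $a\nu/8$.

\emph{A flow problem.} For a piece $\alpha$ that passes $B$, let $m_\alpha$ be its first literal over the middle. Let $s_\alpha$ be the last earlier literal over the top or the bottom. If there is none, then $\alpha$ starts over $V_B$ by $(*)$, and we discard it. The remaining pieces have total probability at least $7a/8$. By $(*)$, their subwalks from $s_\alpha$ to $m_\alpha$ lie in $\mathcal N_B$.

Add to $\mathcal N_B$ a source with an arc of capacity $\nu\Pr[\alpha]$ to $s_\alpha$ for each remaining $\alpha$. The sinks are the low literals and the literals that equal or imply a literal of a wall. Compute a maximum flow.

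\emph{Case 1: the flow has value at least $a\nu/2$.} Decompose it into paths, discarding cycles. Consider a path that begins with the source arc of $\alpha$ and whose literals are not all true and high. Either it uses an arc cut by $y$ or $y'$, or $s_\alpha$ is false. In the latter case $y$ changes on $\alpha$ between $s_\alpha$ and $m_\alpha$, by the second part of $(*)$. So these paths carry at most the load of $B$.

The other paths carry at least $a\nu/4$. They are true, and each ends on a wall or can be extended to one by an order arc. Output each flow path that reaches a wall in this way with probability equal to its flow divided by $\nu$, together with its piece $\alpha$ and that wall. This is an experiment as in Lemma~\ref{lem:escape}, where $L$ is the number of sampled pieces. So Case 1 is negligible.

\emph{Case 2: the flow has value less than $a\nu/2$.} Let $R$ be the set of literals on the inclusion-minimal source side of a minimum cut, and let $S$ be the set of those $m_\alpha$ that lie in $R$. If $m_\alpha\notin R$, then the cut contains the source arc of $\alpha$ or an arc of its subwalk. These pieces therefore have probability less than $a/2$. So a random piece meets $S$ with probability at least $a/4$, and $\rho(S)\ge a\nu/4$ by \eqref{eq:walk}. We show that $S$ is true, which makes it a good guess.

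Suppose that $m\in S$ is false. Let $U$ be the weak component containing $m$ of the subnetwork of $\mathcal N_B$ induced by the false literals of $R$. As $R$ contains no sink, it is high. Moreover, a literal of $R$ over a vertex of a wall is implied by a literal of that wall, so it is true. Hence $V(U)$ is a connected subset of $N$ with no vertex under a wall. By $(*)$, the set $U$ contains no $s_\alpha$, and all arcs leaving $U$ belong to $\mathcal N_B$.

Let $c_{\rm out}$ be the capacity of the arcs from $U$ to literals outside $R$. Let $c_{\rm in}$ be that of the arcs of $\mathcal N_B$ from $R\setminus U$ to $U$. Since $R\setminus U$ does not define a minimum cut, we have $c_{\rm in}>c_{\rm out}$.

Change $y$ by making $U$ true and $\bar U$ false. A newly cut arc, or its mirror, goes from $U$ to $\bar U$ or to a false literal outside $U$. In both cases it leaves $R$, because $\bar U$ is low and $U$ is a component. So the newly cut arcs have capacity at most $2c_{\rm out}$. The arcs counted by $c_{\rm in}$ have true tails, so they were cut and no longer are. The same holds for their mirrors, which are different arcs since their tails are low. Thus $\kappa$ decreases by at least $2(c_{\rm in}-c_{\rm out})>0$. This contradicts the optimality of $y$.
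\end{proof}

\section{Local structure}

The goal of this section is the following statement.

\begin{proposition}\label{prop:cross}
For independent random pieces $\alpha$ and $\beta$, the event that $\alpha$ is up, $\beta$ is down, and their images meet is negligible.
\end{proposition}

Throughout the section we assume that this event has probability at least $\varepsilon$. We take only boundedly many samples. By Lemma~\ref{lem:collide}, we may assume that the following holds except with an arbitrarily small constant probability: no two sampled up pieces collide or have intersecting images, and the same is true for the down pieces.

\paragraph{Finding a rectangle.}
Let $\alpha,\alpha'$ have disjoint images that both meet the image of $\beta$. The \emph{rung} of $\beta$ between $\alpha$ and $\alpha'$ is a canonically chosen shortest path in $\Theta[f(\beta)]$ from $f(\alpha)$ to $f(\alpha')$.

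\begin{lemma}\label{lem:rectangle}
There are a constant $\gamma>0$ and an experiment, using boundedly many random pieces, which with probability at least $\gamma$ produces a rectangle $\Delta\subseteq\Sigma$ that avoids all holes and has the following properties.
\begin{itemize}
\item With probability at least $\gamma$, a further random piece is up and its image contains a path in $\Delta$ from top to bottom that avoids the left and right side.
\item With probability at least $\gamma$, a further random piece is down and its image contains a path that crosses $\Delta$ from left to right and avoids the top and bottom.
\end{itemize}
\end{lemma}

\begin{proof}
Sample a piece for every vertex and every edge of $K$. Two up pieces both meet a third, down piece with probability at least $\varepsilon^2$, by Jensen's inequality. So by \eqref{eq:jensen}, with probability at least $\varepsilon^{18(h+1)}$ the vertex pieces are up, the edge pieces are down, and incident ones have intersecting images. Draw each edge of $K$ along its rung and within the images of its two ends. By Lemma~\ref{lem:K}, some rung meets the image of a vertex piece that is not one of its ends.

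Hence with probability $\Omega(1)$ we have up pieces $\alpha,\alpha',\alpha''$ with disjoint images and a down piece $\beta$ whose rung between $\alpha$ and $\alpha'$ meets $f(\alpha'')$. Let $t$ be a large constant depending on $h$. By Jensen's inequality, with probability $\Omega(1)$ this holds simultaneously for $t$ independent choices of $\beta$, and we may assume that their rungs are disjoint.

Remove from $\Sigma$ two thin open disks around spanning trees of $\Theta[f(\alpha)]$ and $\Theta[f(\alpha')]$. The rungs become disjoint arcs between the two boundary circles. By Euler's formula they fall into $O(h)$ parallel classes, in which consecutive arcs bound rectangles. Each hole lies in the closure of one region between the rungs. So for large $t$ there are five consecutive parallel rungs $R_1,\dots,R_5$ such that the closed band from $R_1$ to $R_5$ avoids all holes.

The connected graph $\Theta[f(\alpha'')]$ avoids the removed disks and meets both $R_3$ and $R_1$. So it crosses the rectangle from $R_3$ to $R_1$ or the one from $R_3$ to $R_5$. Call this rectangle $\Delta$, with the two rungs as top and bottom. It contains $R_2$ or $R_4$.

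The rectangle $\Delta$ is determined, up to a bounded number of choices, by $\alpha$, $\alpha'$, and the two pieces of its top and bottom. Let $p_1$ and $p_2$ be the two probabilities in the statement, as functions of these data. The pieces $\alpha''$ and the piece of the inner rung are independent of the data and of each other. So $\E[p_1p_2]=\Omega(1)$, and the lemma follows.
\end{proof}

\paragraph{Finding cells.}
Horizontal and vertical paths in $\Delta$ may meet many times. The next lemma extracts the part of a grid structure that we need.

Let $a_0,\dots,a_s$ be disjoint polygonal arcs across $\Delta$ from top to bottom, and let $b_0,\dots,b_s$ be disjoint polygonal arcs across $\Delta$ from left to right, both in their natural order. \emph{Column} $i$ lies between $a_{i-1}$ and $a_i$, and \emph{row} $j$ lies between $b_{j-1}$ and $b_j$. A \emph{cross-cut} of a column is a subarc of some $b_j$ that joins the two sides of the column through its interior. A \emph{cell} of the column is the part between two disjoint cross-cuts. Cross-cuts and cells of rows are defined symmetrically. A \emph{traversal} of a cell is an arc in it that joins its two cross-cuts and avoids its sides.

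\begin{lemma}\label{lem:cells}
For $1\le i,j\le s$ one can find a cell $V_{ij}$ of column $i$ and a cell $H_{ij}$ of row $j$ such that every traversal of $V_{ij}$ meets every traversal of $H_{ij}$. The cells chosen in one column have disjoint interiors, and so do those chosen in one row.
\end{lemma}

\begin{proof}
Let $e$ be the lowest cross-cut of column $i$ contained in $b_{j-1}$. Since $b_j$ separates $e$ from the bottom of $\Delta$, it contains a cross-cut below $e$. Let $e'$ be the first one, and let $V_{ij}$ lie between $e$ and $e'$. For different $j$ these cells have disjoint interiors.

Every other arc of $b_{j-1}\cup b_j$ through the interior of $V_{ij}$ has both ends on the same side, so it cuts off a half-disk. Let $\Phi$ be the interior of $V_{ij}$ minus these closed half-disks. It is connected, lies in the interior of row $j$, and meets none of $a_0,\dots,a_s$. Label $e$, $e'$, and the maximal half-disks by the curve $b_{j-1}$ or $b_j$ that contains or bounds them. A traversal of $V_{ij}$ must pass from one label to the other. So it contains an arc from $b_{j-1}$ to $b_j$ with interior in $\Phi$.

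The curves $a_{i-1}$ and $a_i$ separate $\Phi$ from the left and the right end of row $j$, so they contain cross-cuts of the row on either side of $\Phi$. Let $H_{ij}$ lie between the nearest cross-cuts on the two sides. The arc found above separates these two cross-cuts within $H_{ij}$, so it meets every traversal of $H_{ij}$. Finally, for $i<i'$ the curve $a_i$ separates the two sets $\Phi$, so it contains a cross-cut of the row between them. Hence $H_{ij}$ and $H_{i'j}$ have disjoint interiors.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cross}]
Take $\Delta$ and $\gamma$ from Lemma~\ref{lem:rectangle}. For each piece whose image crosses $\Delta$ vertically or horizontally, fix one such path. Put $a=\gamma/(8s)$ and $r=\lceil C_1/a\rceil$, where $s$ is a constant with $s^2>2(2r+s)$. Such an $s$ exists because $r$ grows only linearly in $s$.

Sample $M$ further pieces for a large constant $M$. With probability close to $1$, at least $\gamma M/2$ of them are up and have a vertical path, and we may assume that these paths are disjoint. Choose $a_0,\dots,a_s$ among them with at least $\gamma M/(4s)$ others between any two consecutive ones. Call their pieces the \emph{vertical walls}. Apply Hoeffding's inequality with a union bound over all pairs of samples. With probability close to $1$, every column then contains in its interior the vertical path of a further random up piece with probability at least $\gamma/(5s)$. By Markov's inequality we may assume that this probability is still at least $a$ after discarding the pieces that collide with a vertical wall. Choose $b_0,\dots,b_s$ and the \emph{horizontal walls} from the down pieces in the same way. All of this succeeds with probability $\Omega(1)$.

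Take the cells of Lemma~\ref{lem:cells}. Call $V_{ij}$ \emph{breached} if it has a traversal that is a path of $\Theta$ with all vertices in $N$. Call $H_{ij}$ breached if it has one with all vertices in $\bar N$. Paths of $\Theta$ that meet have a common vertex. So by \eqref{eq:N}, the cells $V_{ij}$ and $H_{ij}$ are never both breached. Mirroring exchanges up with down and $N$ with $\bar N$, and it preserves the law of a random piece. We may therefore assume that at least $s^2/2>2r+s$ of the cells $V_{ij}$ are not breached.

In each column, group consecutive cells of this kind into pairs. This gives at least $r$ pairs. Each pair defines a box that extends from the top of its upper cell to the bottom of its lower cell. Its middle is the bottom of the upper cell. This box is sealed with respect to the vertical walls, since a path from the middle to the top or bottom that avoids the sides contains a traversal of one of the two cells. It is passed with probability at least $a$, because every vertical path in the column meets the middle. No point lies in more than four boxes, and the walls are true. So the event of Lemma~\ref{lem:box} has probability $\Omega(1)$, and we obtain a good guess.
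\end{proof}

\section{Closing the gap}\label{sec:gap}

\begin{theorem}\label{thm:guess}
There are a constant $\delta>0$ and a guess that is $\delta$-good for every instance with $\lambda>0$ and every optimal assignment $y$.
\end{theorem}

\begin{proof}
Sample two independent walks, and consider the following events, each of which includes that the pair is marked.
\begin{itemize}
\item $E_1$: the piece of $m$ is true.
\item $E_2$: the piece of $m'$ is false.
\item $E_3$: the piece of $m$ is down and the piece of $m'$ is up.
\end{itemize}
A walk has boundedly many pieces. If $E_1$ has probability $\Omega(1)$, then with probability $\Omega(1)$ a random piece is true and implies a literal of an independent walk. By averaging and \eqref{eq:walk}, a random piece is then a good guess. So $E_1$ is negligible. So is $E_2$, since $\bar m'$ implies $\bar m$ and the walks are symmetric. The event $E_3$ is negligible by Proposition~\ref{prop:cross}.

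It remains to see that one of the three events has probability at least $p/50$. Otherwise \eqref{eq:clean} gives $\theta(y)\le2p/50+2p/100=3p/50$. A marked pair belongs to $E_3$ unless it contributes to $\theta(y)$, to $\theta(y')$, or to the event in \eqref{eq:clean}. By \eqref{eq:ref},
\[
\Pr[E_3]\ge p-13\,\theta(y)-p/100>p/50,
\]
a contradiction. A mixture of the three guesses for $\varepsilon=p/50$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drawn}]
Let $\mathsf s$ be the size of the formula, so that initially $\lambda\le4\mathsf s$. In each round, build the network and test by 2-SAT whether $\lambda=0$. If so, return the assignment found. Otherwise sample $S$ from Theorem~\ref{thm:guess} and impose it.

Whatever happened before, with probability at least $\delta$ this preserves the optimum and multiplies the gap by at most $1-\delta/(2C)$. The gap is an integer, so $t=O(\log\mathsf s)$ such rounds reduce it to zero. We abandon a run, returning an arbitrary assignment, if it needs more than $t$ guesses or imposes contradictory literals. A run takes polynomial time and returns an optimal assignment with probability at least $\delta^t=\mathsf s^{-O(1)}$. We return the best result of polynomially many runs.
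\end{proof}

\section{Integer programming}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We translate \eqref{P} into a threshold formula. Terms in one variable become unit clauses. For $u\ne v$ we have
\[
x_ux_v=\sum_{s,t}[x_u\ge s][x_v\ge t],\qquad -x_ux_v=\sum_{s,t}[x_u\ge s][x_v<t]-Dx_u ,
\]
and a product of two literals is the cost of the clause formed by their negations. So positive entries of $Q$ give odd edges and negative entries give even edges.

Next consider a row of $A$ with non-zero entries in columns $u$ and $v$, and a pair of values $(s,t)$ that violates it. The row is then violated on a whole quadrant with corner $(s,t)$, whose directions are given by the signs of the two entries. Add the clause that forbids this quadrant, omitting literals that are always false. If it has two literals, then its edge has the same parity as the edge of the row. Rows with fewer non-zero entries are treated in the same way, and an empty clause proves infeasibility. Give all these clauses a weight exceeding the range of the objective, which is $O(n^2D^2\omega)$.

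The formula has size polynomial in $D$, $\omega$, and the input length, and its sign graph is a subgraph of that of \eqref{P}. If \eqref{P} is feasible, then its optimal solutions are exactly the optimal assignments of the formula. Otherwise every assignment violates a row. So Theorem~\ref{thm:formula} solves \eqref{P}.
\end{proof}

The first step of this proof works for every binary function whose mixed second differences all have the same sign: their absolute values become the weights of the clauses. This gives the extension to submodular and supermodular terms mentioned in the introduction.

\end{document}
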